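\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\title[Almost amorphic schemes of both types]{Almost amorphic association schemes of both types, and their size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van Dam, Koolen, and Xiong constructed $d$-class association schemes with exactly $d-2$ relations of Latin square type, for all $d\geq 2$. We obtain such schemes for negative Latin square type too. More generally, for either type, a $d$-class scheme with exactly $s$ relations of that type exists if and only if $s\neq d-1$. For Latin square type and fixed $d-s\geq 2$, we show that the least possible number of vertices is $(1+o(1))d^2$; the earlier examples have at least $(d-3)^6$ vertices. We also show that a Latin square graph in a scheme forces all strongly regular relations to be of Latin square type.
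\end{abstract}

\maketitle

\section{Introduction}

In an amorphic association scheme with at least three classes, the relations are all of Latin square type or all of negative Latin square type. A scheme that is not amorphic has at least two relations of neither type \cite{DKX}. The main theorem of Van Dam, Koolen, and Xiong \cite[Thm.~5.1]{AA} shows that this is sharp: for each $d\geq 2$, some $d$-class scheme has exactly $d-2$ relations of Latin square type. Their construction uses $q^6$ vertices, where $q\geq d-3$. For negative Latin square type they give an example with $d=4$, and leave larger $d$ as a challenge.

We strengthen their theorem in two ways. First, for both types and all $d\geq2$, we determine how many relations of that type a $d$-class scheme can have. Every number from $0$ to $d$ except $d-1$ occurs, even in a primitive scheme. Secondly, for Latin square type we lower the number of vertices to $(1+o(1))d^2$, which is best possible. For negative Latin square type we do not determine the least number of vertices.

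The first result builds on known constructions. Davis and Xiang \cite{DX}, following Brouwer \cite{B}, obtained amorphic schemes of negative Latin square type from a quadratic form and a chain of subfields. Momihara and Xiang \cite[\S 5]{MX} lifted fusions of cyclotomic schemes by quadratic forms, and pointed out that this applies to the non-amorphic $3$-class schemes of Feng and Momihara \cite{FM}. We combine these ideas in such a way that the number of exceptional relations stays fixed while the chain grows. The second result needs a different construction, in which we repartition a small fraction of the parallel classes of an affine plane.

Section \ref{sec:pre} contains the preliminaries. In Section \ref{sec:seeds}, we give the partitions of finite fields from which we start. In Section \ref{sec:lifting}, we lift them to association schemes and obtain our first main result, Theorem \ref{thm:range}. The second, Theorem \ref{thm:size}, is proven in Section \ref{sec:size}. Section \ref{sec:latin} addresses a question from \cite{AA} about Latin square graphs.

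\section{Preliminaries}\label{sec:pre}

\subsection{Translation schemes}
All association schemes are symmetric; see \cite[Ch.~2]{BCN} for background. By a relation we mean a nontrivial one. A scheme is {\em primitive} if all its relations are connected graphs.

Let $V$ be a finite abelian group with a nondegenerate pairing $\langle\cdot,\cdot\rangle:V\times V\to\mathbb{C}^*$. For a function $f$ on $V$, let
$$\widehat f(w)=\sum_{x\in V}f(x)\langle x,w\rangle.$$
We write $1_D$ for the characteristic function of $D$, and $\delta=1_{\{0\}}$. A set $D\subseteq V\setminus\{0\}$ with $D=-D$ is identified with its Cayley graph. This graph has valency $\widehat{1_D}(0)$ and restricted eigenvalues $\widehat{1_D}(w)$, $w\neq0$. The following criterion is standard.

\begin{lem}\label{lem:criterion}
Let $D_1,\dots,D_d$ partition $V\setminus\{0\}$ into nonempty sets with $D_i=-D_i$. Suppose that $V\setminus\{0\}$ has a partition into $d$ sets on each of which all $\widehat{1_{D_i}}$ are constant. Then $D_1,\dots,D_d$ are the relations of an association scheme.
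\end{lem}

\begin{proof}
The Fourier transform maps the span of $\delta,1_{D_1},\dots,1_{D_d}$ injectively into the space of functions on $V$ that are constant on the $d$ given sets. By dimension, the map is onto. The latter space is closed under pointwise multiplication, so the former is closed under convolution.
\end{proof}

\subsection{Strongly regular graphs}
Consider a strongly regular graph with $n^2$ vertices, valency $t(n-1)$, and restricted eigenvalues $n-t$ and $-t$, where $n$ and $t$ are integers. It is of {\em Latin square type} if $n>0$, and of {\em negative Latin square type} if $n<0$. It is of both types precisely when $2t=n+1$; otherwise we say that its type is {\em strict}. It is connected unless $t=1$.

We will recognize these graphs as follows. Let $|V|=n^2$, and let $D=-D$ be a nonempty proper subset of $V\setminus\{0\}$ such that
\begin{equation}\label{eq:type}
\widehat{1_D}=n1_D-t+tn\delta
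\end{equation}
for an integer $t$. Then $D$ is strongly regular with the above parameters, so its type is given by the sign of $n$. Note that \eqref{eq:type} is preserved under disjoint unions and under differences of nested sets, with the values of $t$ being added or subtracted. It holds for the set $\{0\}$ with $t=-1$, and for $V$ with $t=n$.

\begin{lem}\cite[\S 2]{DKX}\label{lem:known}
\begin{enumerate}
\item If all but one of the relations of a scheme with at least two classes are of the same type, then the remaining relation is also of that type.
\item A strongly regular graph on $n^2$ vertices, $n>0$, with valency $k$ and a restricted eigenvalue $-k/(n-1)$ is of Latin square type.
\end{enumerate}
\end{lem}

\section{Partitions of finite fields}\label{sec:seeds}

Let $F$ be a finite field with canonical additive character $\psi$, and let $\psi_u(x)=\psi(ux)$. Define a linear operator $K$ on the complex functions on $F$ by
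$$K\psi_0=\psi_0,\qquad K\psi_u=\psi_{-1/u}\quad(u\neq0).$$
Because $K$ permutes the characters, it preserves $g(0)$, $\sum_x g(x)$, and $\sum_x|g(x)|^2$. If $H$ is the kernel of the trace from $F$ to a subfield $F_0$, then $1_H=|F_0|^{-1}\sum_{u\in F_0}\psi_u$, and hence $K1_H=1_H$. We allow $F_0=F$, in which case $H=\{0\}$.

An {\em $e$-seed} is a partition $F=H\cup X_1\cup\dots\cup X_e$, with $H$ as above, such that each $K1_{X_i}$ is constant on each of the $e+1$ parts and takes at least three distinct values.

Our key example is the following. It is the smallest case of a partition that occurs in \cite[\S 4]{FM}.

\begin{lem}\label{lem:two}
Let $F=GF(8)$ and $F_0=GF(2)$. Then $H$, $X_1=\{1\}$, and $X_2=F\setminus(H\cup X_1)$ form a $2$-seed.
\end{lem}

\begin{proof}
We have $1_{X_1}=\frac18\sum_u\psi(u)\psi_u$ and $1_{X_1}+1_{X_2}=\frac12(\psi_0-\psi_1)$, so
$$g:=3\cdot 1_{X_1}-1_{X_2}=\frac12\sum_{u\neq0,1}\psi(u)\psi_u.$$
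The elements $u\neq0,1$ are the roots of $x^3+x+1$, which have trace $0$, and their inverses, which have trace $1$. Thus $Kg=-g$. As $K$ fixes $1_{X_1}+1_{X_2}$, it follows that $K1_{X_1}$ takes the values $0,-\frac12,\frac12$ on $H,X_1,X_2$, respectively, and that $K1_{X_2}$ takes the values $0,\frac32,\frac12$.
\end{proof}

\begin{lem}\label{lem:more}
Let $e\geq3$, let $p\equiv1\pmod e$ be prime, and let $F=F_0=GF(p)$. Then $\{0\}$ and the cosets of the subgroup $C$ of index $e$ in $F^*$ form an $e$-seed.
\end{lem}

\begin{proof}
Let $X$ be a coset. Then $1_X=\frac1p\sum_u\gamma(u)\psi_u$, where $\gamma(u)=\sum_{x\in X}\psi(-ux)$. The primitive $p$-th roots of unity are linearly independent over $\mathbb{Q}$, so for nonzero $u,u'$ we have $\gamma(u)=\gamma(u')$ if and only if $uC=u'C$. In particular, the coefficient of $\psi_u$ in $K1_X$ depends only on $uC$, and hence $K1_X$ is constant on the cosets of $C$. It also vanishes at $0$.

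Suppose that $K1_X$ takes at most two values, so that $K1_X=c1_Y$ for a union $Y$ of cosets. Then $c|Y|=|X|=|c|^2|Y|$, so $c=1$ and $Y=aX$ for some $a\neq0$. Comparing coefficients gives $\gamma(-1/u)=\gamma(au)$, that is, $-au^2\in C$, for all $u\neq0$. Then $C$ contains all nonzero squares, which contradicts $e\geq3$.
\end{proof}

\section{Lifting by quadratic forms}\label{sec:lifting}

\subsection{The construction}
We now turn a seed into $e$ exceptional relations, and split what remains along a chain of subfields, as in \cite{DX}.

\begin{thm}\label{thm:lift}
Consider an $e$-seed in $F$, with subfield $F_0$. Let $s\geq1$, and let $L\supseteq F$ be a finite field with subfields
$$F_0\subsetneq F_1\subsetneq\dots\subsetneq F_{s-1}\subsetneq L.$$
Then for each of the two types, there is a primitive $(e+s)$-class scheme on $|L|^2$ vertices in which $s$ relations are strictly of that type, and the other $e$ relations are not strongly regular.
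\end{thm}

\begin{proof}
For Latin square type, let $n=|L|$, $V=L^2$, and $Q(y,z)=yz$. For negative Latin square type, let $n=-|L|$, let $V$ be the quadratic extension of $L$, and let $Q:V\to L$ be the norm. In both cases, $Q$ is onto, it takes all nonzero values equally often, and $|Q^{-1}(0)|-|Q^{-1}(1)|=n$. Thus $\sum_x\Psi(uQ(x))=n$ for $u\in L^*$, where $\Psi$ is the canonical additive character of $L$.

We use the pairing $\langle x,w\rangle=\Psi(Q(x+w)-Q(x)-Q(w))$. By completing the square, we find for $u\in L^*$ that
$$\sum_x\Psi(uQ(x))\langle x,w\rangle=\sum_x\Psi\bigl(uQ(x+w/u)-Q(w)/u\bigr)=n\Psi(-Q(w)/u).$$
For a subfield $G$ of $L$, let $Q_G=\Tr_{L/G}\circ Q$. For every function $g$ on $G$, with average $\overline g$ say, we now have
\begin{equation}\label{eq:lift}
\widehat{g\circ Q_G}=n\,(Kg)\circ Q_G-n\overline g+n^2\overline g\,\delta,
\end{equation}
where $K$ is the operator of the field $G$. Indeed, we just showed this for the nontrivial characters of $G$, and it is clear for constant functions.

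Let $Z_j=Q_{F_j}^{-1}(0)$ for $0\leq j<s$, and let $Z_s=\{0\}$. Then $Z_0\supseteq Z_1\supseteq\dots\supseteq Z_s$ and $Z_0=Q_F^{-1}(H)$, by transitivity of the trace. So the sets
$$D_i=Q_F^{-1}(X_i)\quad(1\leq i\leq e),\qquad B_j=Z_{j-1}\setminus Z_j\quad(1\leq j\leq s)$$
partition $V\setminus\{0\}$. Each is closed under negation, and the $D_i$ are nonempty because $Q_F$ is onto.

By \eqref{eq:lift} with $g=1_{\{0\}}$, the set $Z_j$ satisfies \eqref{eq:type} with $t=n/|F_j|$, for $j<s$. Hence $B_j$ satisfies \eqref{eq:type} with $t=t_j$, where
$$t_j=\frac n{|F_{j-1}|}-\frac n{|F_j|}\quad(j<s),\qquad t_s=\frac n{|F_{s-1}|}+1.$$
All $n/|F_j|$ are multiples of the characteristic $p$. It follows that $t_j\neq0,1$, so $B_j$ is a connected strongly regular graph of the required type. Also $t_j\equiv0$ or $1\pmod p$, so $2t_j\neq n+1$ and the type is strict.

Next, let $\rho_i=|X_i|/|F|$. By \eqref{eq:lift}, $D_i$ has valency $n(n\rho_i-\rho_i)$, and
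$$\widehat{1_{D_i}}(w)=n\bigl((K1_{X_i})(Q_F(w))-\rho_i\bigr)\qquad(w\neq0).$$
This is constant on each of $D_1,\dots,D_e$ and on $Z_0\setminus\{0\}$. Thus Lemma \ref{lem:criterion} applies, with the same partition on both sides, and we have an association scheme. The restricted eigenvalues of $D_i$ are the numbers $n(c-\rho_i)$, where $c$ runs through all values of $K1_{X_i}$. There are at least three of them, so $D_i$ is not strongly regular.

Finally, $K1_{X_i}$ has squared norm $|X_i|$ and at least two nonzero values, so each value $c$ satisfies $|c|<\sqrt{|X_i|}\leq|n|\rho_i$. Thus no restricted eigenvalue of $D_i$ equals its valency, and $D_i$ is connected.
\end{proof}

For the seed of Lemma \ref{lem:two}, we can take $F_j=GF(2^{2^j})$ and $L=GF(2^{3\cdot2^{s-1}})$. For negative Latin square type, $s=1$ then gives the parameters of the Hamming scheme $H(3,4)$, and $s=2$ gives a scheme with first eigenmatrix
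$$P=\begin{bmatrix}
1&520&1560&1040&975\\
1&40&-72&16&15\\
1&-24&-8&16&15\\
1&8&24&-48&15\\
1&8&24&16&-49
\end{bmatrix}.$$
The cases $s\geq3$ give the larger-class schemes asked for in \cite[\S 6.1]{AA}.

\subsection{The whole range}

\begin{thm}\label{thm:range}
Let $d\geq2$ and $0\leq s\leq d$, and fix either Latin square type or negative Latin square type. There is a $d$-class association scheme with exactly $s$ relations of this type if and only if $s\neq d-1$. Moreover, the scheme can be chosen to be primitive, with these $s$ relations of strict type and the other $d-s$ relations of neither type.
\end{thm}

\begin{proof}
Lemma \ref{lem:known}(1) excludes $s=d-1$. If $1\leq s\leq d-2$, then a $(d-s)$-seed exists by Lemmas \ref{lem:two} and \ref{lem:more} and Dirichlet's theorem. Choose a chain of $s$ finite fields starting at $F_0$, and a larger finite field $L$ that contains these and $F$. Now apply Theorem \ref{thm:lift}.

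For $s=d$, take a scheme from Theorem \ref{thm:lift} with $d-1$ strongly regular relations, and replace the $D_i$ by their union $V\setminus Z_0$. This set satisfies \eqref{eq:type} with $t=n-n/|F_0|$, a nonzero multiple of the characteristic. So it is connected and of strict type, and Lemma \ref{lem:criterion} applies again.

For $s=0$, take the $d$-class cyclotomic scheme on $GF(p)$ for a prime $p\equiv1\pmod{2d}$. It is primitive, and its number of vertices is not a square.
\end{proof}

\section{The number of vertices}\label{sec:size}

For $e\geq2$ and $s\geq1$, let $v(e,s)$ be the least number of vertices of an $(e+s)$-class scheme with exactly $s$ relations of Latin square type. On $n^2$ vertices, each such relation has valency at least $n-1$. Hence $s(n-1)<n^2-1$, and so
\begin{equation}\label{eq:lower}
v(e,s)\geq s^2.
\end{equation}
We will show that this bound is asymptotically exact.

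\subsection{Affine planes}
The following construction keeps all but a fraction of about $2/p$ of the parallel classes of $AG(2,n)$.

\begin{thm}\label{thm:plane}
Let $p$ be an odd prime, let $n=p^k$ with $k$ even, and let $\omega\in GF(n)$ be such that $\omega+a$ is a nonsquare for all $a\in GF(p)$. If
$$2\leq e\leq p\quad\text{and}\quad 2\leq s\leq n+2-2n/p,$$
then there is an $(e+s)$-class scheme on $n^2$ vertices in which $s$ relations are of Latin square type, and the other $e$ relations are not strongly regular.
\end{thm}

\begin{proof}
Let $L=GF(n)$, with canonical additive character $\Psi$, quadratic character $\eta$, and trace $\Tr$ onto $GF(p)$. Because $k$ is even, all elements of $GF(p)$ are squares in $L$. So $\omega\notin GF(p)$, and for $a,b\in GF(p)$ we have
\begin{equation}\label{eq:pattern}
\eta(a)=1\ \text{ if }a\neq0,\qquad \eta(a+b\omega)=-1\ \text{ if }b\neq0.
\end{equation}
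Let $V=L^2$, with pairing $\langle(z,y),(z',y')\rangle=\Psi(zy'-yz')$. By a {\em line} we mean a $1$-dimensional $L$-subspace with $0$ removed. Each of the $n+1$ lines satisfies \eqref{eq:type} with $t=1$.

For $z\neq0$ and $\xi\in L^*$, let
$$f_\xi(z,y)=\Psi(\xi y/z),\qquad\sigma(z,y)=\eta(z),$$
and let both functions vanish for $z=0$. (The $f_\xi$ come from partial spread bent functions, cf.~\cite{Dillon}.) In the Fourier transform of $f_\xi$ or $\sigma f_\xi$ at $(z',y')$, the sum over $y$ vanishes unless $zz'=\xi$. This gives
\begin{equation}\label{eq:eigen}
\widehat{f_\xi}=nf_\xi,\qquad\widehat{\sigma f_\xi}=n\,\eta(\xi)\,\sigma f_\xi.
\end{equation}

For $z\neq0$, let $\alpha=\Tr(y/z)$ and $\beta=\Tr(\omega y/z)$. For each such $z$, the pair $(\alpha,\beta)$ takes all values in $GF(p)^2$, and $f_{a+b\omega}=\exp(2\pi i(a\alpha+b\beta)/p)$. Let $u$ and $u'$ be the characteristic functions of the sets where $\alpha=1$ and $\alpha=-1$, respectively. Each of these sets is a union of $n/p$ lines. We repartition their union into
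$$R^{\pm}=\{(z,y):z\neq0,\ \alpha=\pm\eta(z)\},$$
so that
\begin{equation}\label{eq:R}
1_{R^\pm}=\tfrac12(u+u')\pm\tfrac12\sigma(u-u').
\end{equation}
As a function of $\alpha$, $u-u'$ has average zero, so it is a linear combination of the $f_a$ with $a\in GF(p)^*$. By \eqref{eq:pattern} and \eqref{eq:eigen}, the Fourier transform multiplies $\sigma(u-u')$ by $n$. Hence $R^+$ and $R^-$ satisfy \eqref{eq:type} with $t=n/p$.

Next, partition $GF(p)$ into nonempty sets $Y_1,\dots,Y_e$. Let $D_i^\pm$ be the (nonempty) subset of $R^\pm$ where $\beta\in Y_i$, let $\rho_i=|Y_i|/p$, and let $g_i=1_{Y_i}(\beta)-\rho_i$. As a function of $\beta$, $g_i$ has average zero, so $ug_i$ and $u'g_i$ are linear combinations of the $f_{a+b\omega}$ with $b\neq0$. The Fourier transform therefore multiplies $(u+u')g_i$ by $n$, and $\sigma(u-u')g_i$ by $-n$. By \eqref{eq:R}, it maps $1_{R^+}g_i$ to $n1_{R^-}g_i$. Since $1_{D_i^+}=\rho_i1_{R^+}+1_{R^+}g_i$, we find for $w\neq0$ that
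\begin{equation}\label{eq:values}
\frac1n\widehat{1_{D_i^+}}(w)+\frac{\rho_i}p=
\begin{cases}
\rho_i&\text{if }w\in R^+,\\
1-\rho_i&\text{if }w\in D_i^-,\\
-\rho_i&\text{if }w\in D_j^-,\ j\neq i,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

Finally, group the $n+1-2n/p$ lines outside $R^+\cup R^-$ into nonempty sets $B_1,\dots,B_{s-1}$. All sets under consideration are closed under negation, because $\eta(-1)=1$. The Fourier transforms of
$$D_1^+,\dots,D_e^+,\ R^-,\ B_1,\dots,B_{s-1}$$
are constant on each of
$$D_1^-,\dots,D_e^-,\ R^+,\ B_1,\dots,B_{s-1}.$$
By Lemma \ref{lem:criterion}, the first list is an association scheme. Its last $s$ relations are of Latin square type. By \eqref{eq:values}, each $D_i^+$ has at least three restricted eigenvalues, as $\rho_i$, $0$, and $-\rho_i$ are distinct.
\end{proof}

For example, let $\omega\in GF(81)$ be a root of $x^4-x^2-1$, which is irreducible over $GF(3)$. Each $\omega+a$ has norm $-1$, so it is a nonsquare. We obtain a $31$-class scheme on $6561$ vertices with exactly $29$ relations of Latin square type. The construction in \cite{AA} needs at least $28^6$ vertices for this.

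\begin{lem}\label{lem:omega}
If $p$ is an odd prime and $k>2p$ is even, then an element $\omega$ as in Theorem \ref{thm:plane} exists.
\end{lem}

\begin{proof}
By Weil's bound \cite[Thm.~5.41]{LN}, $|\sum_x\eta(f(x))|\leq(j-1)\sqrt n$ if $f$ is a product of $j\geq1$ distinct monic linear polynomials. Since $\sqrt n\geq p^{p+1}$, we obtain
$$\sum_{x\in GF(n)}\ \prod_{a\in GF(p)}\bigl(1-\eta(x+a)\bigr)\geq n-p2^p\sqrt n>0.$$
The terms with $x\in GF(p)$ vanish (consider $a=1-x$), so any $x$ with a nonzero term is as required.
\end{proof}

\subsection{The available orders}
It remains to show that the prime powers of Lemma \ref{lem:omega} have small relative gaps. We use the following special case of a theorem of Matom\"aki and Shao \cite[Thm.~1.3]{MS}. Here $\Lambda$ is the von Mangoldt function and $\|\cdot\|$ is the distance to the nearest integer.

\begin{lem}\label{lem:MS}
There is a constant $c$ such that the following holds for all large integers $N$. Let $M=N^{3/4}$ and $g(m)=\sum_{j=1}^7a_j(m-N)^j$, with real $a_j$. If
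$$\Bigl|\sum_{N<m\leq N+M}\Lambda(m)\exp(2\pi i g(m))\Bigr|\geq\frac M{\log^3N},$$
then there is a positive integer $q\leq\log^cN$ such that $\|qa_j\|\leq M^{-j}\log^cN$ for all $j$.
\end{lem}

\begin{lem}\label{lem:dense}
Let $0<\epsilon<1$. For all sufficiently large $x$, there are a prime $p>1/\epsilon$ and an even $k>2p$ such that $x\leq p^k\leq(1+\epsilon)x$.
\end{lem}

\begin{proof}
Let $T=\frac12\log x$, $N=\lfloor T^{2/3}\rfloor$, $M=N^{3/4}$, and $\phi(y)=T/\log y$. On $[N,N+M]$, the function $\phi$ differs from its Taylor polynomial of degree $7$ at $N$ by $O(TM^8/N^8)=O(N^{-1/2})$.

Let $h$ be an integer with $1\leq h\leq\log^2N$. The Taylor polynomial of $h\phi$ has quadratic coefficient
$$a_2=\frac{hT(\log N+2)}{2N^2\log^3N}=N^{-1/2+o(1)}.$$
So $\|qa_2\|=N^{-1/2+o(1)}$ for $1\leq q\leq\log^cN$, whereas $M^{-2}\log^cN=N^{-3/2+o(1)}$. Thus the conclusion of Lemma \ref{lem:MS} fails for this polynomial, and hence so does its hypothesis. Proper prime powers contribute only $O(\sqrt N\log N)$ to the sum, so, uniformly in $h$,
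\begin{equation}\label{eq:primes}
\sum_{N<p\leq N+M}\log p\,\exp(2\pi ih\phi(p))=O(M/\log^3N).
\end{equation}

Let $\mu$ be the probability measure on $\mathbb{R}/\mathbb{Z}$ that gives $\phi(p)$ a weight proportional to $\log p$, for the primes $p$ in $(N,N+M]$. The sum of these $\log p$ is $(1+o(1))M$, by the prime number theorem in intervals of length $N^\theta$ with $\theta>7/12$ \cite{Hux}. So \eqref{eq:primes} says that $\widehat\mu(h)=O(\log^{-3}N)$. By the Erd\H{o}s-Tur\'an inequality, every arc $I$ satisfies
$$\mu(I)-|I|=O\Bigl(\frac1{\log^2N}+\sum_{1\leq h\leq\log^2N}\frac{|\widehat\mu(h)|}h\Bigr)=O(\log^{-2}N).$$
For large $x$, there are therefore a prime $p\in(N,N+M]$ and an integer $j$ with
$$0\leq j-\phi(p)\leq\frac{\log(1+\epsilon)}{2\log(2N)}.$$
Let $k=2j$. Multiplying by $2\log p$ gives $0\leq k\log p-\log x\leq\log(1+\epsilon)$. Moreover, for large $x$ we have $p>1/\epsilon$ and $k\geq2N^{3/2}/\log(2N)>2p$.
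\end{proof}

\begin{thm}\label{thm:size}
For each fixed $e\geq2$, we have $v(e,s)=(1+o(1))s^2$ as $s\to\infty$. In particular, the least number of vertices of a $d$-class association scheme with exactly $d-2$ relations of Latin square type is $(1+o(1))d^2$.
\end{thm}

\begin{proof}
Let $0<\epsilon<1/(2e)$ and let $s$ be large. Choose $n=p^k$ by Lemma \ref{lem:dense} with $x=s/(1-2\epsilon)$. Then $p>2e$ and $n-2n/p\geq s$. Lemma \ref{lem:omega} and Theorem \ref{thm:plane} now give
$$v(e,s)\leq n^2\leq\Bigl(\frac{1+\epsilon}{1-2\epsilon}\Bigr)^2s^2.$$
Together with \eqref{eq:lower}, this proves the statement.
\end{proof}

We have no analogue of Theorem \ref{thm:size} for negative Latin square type. For $e=2$, our examples have $2^{3\cdot2^s}$ vertices, while the inequality $\lambda\geq0$ only gives a lower bound of order $s^4$ \cite[\S 6.1]{AA}. We do not know whether a number of vertices that is polynomial in $s$ suffices.

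\section{Latin square graphs}\label{sec:latin}

It is shown in \cite[\S 7.3]{AA} that a lattice graph in a scheme forces all strongly regular relations to be of Latin square type, and the authors suspect the same for Latin square graphs. We prove this for the graph of a Latin square, in which two cells are adjacent if they share a row, a column, or a symbol. As in \cite{AA}, the point is that one eigenspace cannot split.

\begin{prop}
If one relation of an association scheme is the graph of a Latin square of order $n\geq3$, then all strongly regular relations of the scheme are of Latin square type.
\end{prop}

\begin{proof}
Let $A$ be the given relation, and write a cell as $x=(x_1,x_2,x_3)$, listing its row, column, and symbol. The projection onto the eigenspace of $A$ for $n-3$ is $E=E_1+E_2+E_3$, where $E_i$ projects onto the functions of $x_i$ with sum zero. It has rank $3(n-1)$, and entry $-3/n^2$ for distinct nonadjacent cells.

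Let $E'$ be a minimal idempotent of the scheme with $AE'=(n-3)E'$, and choose $c$ such that $W=E'-cE$ has trace zero. Then $\tr(AW)=0$ as well. Because $W$ is in the Bose-Mesner algebra, it follows that $W_{xy}=0$ whenever $x$ and $y$ are equal or adjacent. Since $W=\sum_{i,j}E_iWE_j$, we can write
$$W_{xy}=\sum_{i,j=1}^3M_{ij}(x_i,y_j),$$
where the $n\times n$ matrices $M_{ij}=M_{ji}^\top$ have zero row and column sums.

Summing over the cells $y$ with $y_j=x_j$ gives $\sum_iM_{ij}(x_i,x_j)=0$. Summing this over the cells $x$ with given $x_j$ shows that $M_{jj}$ has zero diagonal. So any two of $M_{12}(x_1,x_2)$, $M_{13}(x_1,x_3)$, and $M_{23}(x_2,x_3)$ add up to zero, and hence $M_{ij}=0$ for $i\neq j$.

Now let $a\neq b$ be symbols. Take cells $x$ and $y$ in one row with symbols $a$ and $b$, and let $z$ be the cell with symbol $b$ in the column of $x$. The equations $W_{xy}=W_{xz}=W_{yz}=0$ say that any two of $M_{11}(x_1,z_1)$, $M_{22}(x_2,y_2)$, and $M_{33}(a,b)$ add up to zero. Thus $M_{33}=0$, and by symmetry $M_{11}=M_{22}=0$. So $W=0$, and $E=E'$ is a minimal idempotent.

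Any other relation $B$, of valency $k$ say, therefore has restricted eigenvalue $\tr(BE)/\tr E=-k/(n-1)$. The result now follows from Lemma \ref{lem:known}(2).
\end{proof}

The proposition does not extend without restrictions to graphs of mutually orthogonal Latin squares. Indeed, $K_{4,4,4,4}$ is the graph of two orthogonal Latin squares of order $4$, and it forms a $3$-class scheme together with a perfect matching and a disjoint union of four $4$-cycles.

\end{document}
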